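# Bogoliubov coefficients for any number of twist operators in the D1D5 CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbation theory around the orbifold point of the D1D5 CFT involves products of twist operators. On the bosonic modes such a product causes pair creation, propagation and contraction. The high-frequency, or continuum, limit of these effects is known for one and two twists, and its general form has been conjectured. We determine it for any number of twists of any orders, acting on strings of any windings, at real times with no two twists null separated. The answer is an explicit sum over the twists. It requires no covering map and holds at every genus. For twist-two operators we prove that the error, as an operator on modes of frequency at least $\Lambda$, has norm at most $64/(\Lambda\delta)$ once $\Lambda\delta\ge\pi$. Here $\delta$ is the smallest spacing between the light rays through the twists. The constant is independent of the number of twists, the windings and the genus. This establishes the conjectured form for twist two. We also show that this form fails for higher twists.

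## 1 Introduction

A black hole forming in AdS$_3$ is described in the D1D5 CFT by an excitation that thermalizes. The CFT is free at its orbifold point, so thermalization must come from the deformation away from that point. The deformation is a twist operator dressed with supercharges. At order $K$ in perturbation theory one therefore needs the effect of $K$ twists.

For one twist, exact results were found in [2, 3]. Carson, Mathur and Turton [1] obtained their continuum limit from Bogoliubov matrices $\alpha,\beta$, by guessing $\alpha^{-1}$ and checking the guess at leading order. They left the extension to several twists open.

Carson, Hampton and Mathur [4, 5] treated two twists and proposed a general pattern. In the form given in [6], the conjecture is that pair creation and propagation behave as

$$\gamma_{ss'}\approx\frac{h_\gamma}{s+s'},\qquad f_{sq}\approx\frac{h_f}{s-q},\tag{1.1}$$

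where $h_\gamma,h_f$ oscillate with the twist positions, with amplitudes independent of the frequencies. Carson, Jardine and Peet [6] supported this numerically for two twists joining three copies.

Guo and Hampton [7, 8] computed the effect of four twists on two copies. The covering surface is then a torus, and left and right movers mix. They observed that the mixing dies out at high frequency, but found no clean separation into an amplitude and an oscillating factor.

In this paper we derive the continuum limit for all configurations without null separations, and we bound the error.

### 1.1 The twist operators

The copies of the free CFT are linked into component strings. A string of winding $N$ has length $2\pi N$. A twist $\sigma_n$ cuts the strings at $n$ points and reconnects them cyclically. We consider

$$\hat\sigma=\sigma_{n_K}(t_K,\sigma_K)\cdots\sigma_{n_1}(t_1,\sigma_1),\qquad n_k\ge2,\tag{1.2}$$

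where each factor acts on specified strands. As in [1], we study the bosonic oscillators only. We take one noncompact boson per copy, with zero momentum on the initial and final strings. Strings that no twist touches are omitted.

Let $A,A'$ label canonically normalized final modes, and $B,B'$ initial ones. With $Z=\langle0|\hat\sigma|0\rangle$, there are three effects.

(a) Pair creation: $\hat\sigma|0\rangle=Z\exp\big(\tfrac12\sum\gamma_{AA'}a^\dagger_Aa^\dagger_{A'}\big)|0\rangle\equiv|\chi\rangle$.

(b) Propagation: $\hat\sigma\,a^\dagger_B|0\rangle=\sum_Af_{AB}\,a^\dagger_A|\chi\rangle$.

(c) Contraction: $C_{BB'}=\langle0|\hat\sigma\,a^\dagger_Ba^\dagger_{B'}|0\rangle/Z$.

All other oscillator amplitudes follow by Wick's theorem. We collect the three effects in the symmetric matrix

$$\mathcal S=\begin{pmatrix}\gamma&f\\ f^T&C\end{pmatrix},\tag{1.3}$$

whose indices run over both left and right movers. Our $f$ is the transpose of $f^B$ in [1]. Our oscillators differ from those of [1] by a factor of $i$, which changes the sign of the exponent in (a).

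### 1.2 The computations we perform

We derive an exact decomposition $\mathcal S=\mathcal S^{(0)}+\mathcal E$. The first term is elementary. When all twists have order two, its pair creation block is

$$\gamma^{(0)}_{AA'}=\frac1{2\pi(s_A+s_{A'})}\sum_{k=1}^K\mu^k_A\,\mu^k_{A'},\tag{1.4}$$

where $s_A$ is the frequency and $\mu_A^k$ is a sum of at most two phases, divided by the square root of the winding. The phases are found by tracing the light rays that leave twist $k$.

All other dependence on the covering surface sits in $\mathcal E$, which we bound without knowing the surface explicitly. The full statement is in Section 5.3.

The method uses several known ideas.

- The covering surface is that of Lunin and Mathur [9]. The entries of $\mathcal S$ are the analogues of Mandelstam's Neumann coefficients [10].
- Laplace transforms of a two-point function along steepest descent paths, and their asymptotic expansions, are standard in topological recursion [11].
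- Our bound rests on a Grunsky inequality in the integral form of Bergman and Schiffer [12]. Versions at higher genus, and the related unitarity statements, are developed in [13, 14].

At real times the left and right movers live on two different surfaces, coupled through their periods. We prove the version of the inequality needed for this situation.

Section 2 describes the covering surface at real times. Section 3 solves the problem near one branch point. Section 4 derives the decomposition, and Section 5 bounds the remainder. Section 6 gives applications, and Section 7 discusses the scope of the results. The inequality is proved in Appendix A.

## 2 The free boson on the covering surface

### 2.1 Light rays through the twists

Set $u_k=\sigma_k+t_k$ and $\tilde u_k=\sigma_k-t_k$. We assume that the $u_k$ are distinct modulo $2\pi$, and likewise the $\tilde u_k$.

A left-moving light ray on a string of winding $N$ is labelled by $u=\sigma+t\in\mathbb R/2\pi N$. Follow a ray from an initial string past the twists, in operator order. It arrives on a final string with some label $\Phi(u)$.

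The map $\Phi$ is a piecewise translation, with jumps at the rays that hit a twist. These rays cut the strings into intervals, which we call *edges*. The same construction applies to right movers, with $u=\sigma-t$. Let $\delta$ be the length of the shortest edge of either kind.

Twist $k$ has $n_k$ incoming and $n_k$ outgoing rays. We label them by $\ell\in\mathbb Z/2n_k$. Even $\ell$ marks a point $u_{k\ell}$ on a final string, and odd $\ell$ marks a point $u_{k\ell}$ on an initial string. The cyclic order is fixed by

$$\Phi(u_{k,\ell+1}+0)=u_{k\ell}+0,\qquad\Phi(u_{k,\ell-1}-0)=u_{k\ell}-0\qquad(\ell\text{ even}).\tag{2.1}$$

### 2.2 Mode expansions

Let $w=\tau+i\sigma$ and $J=i\partial X$, with $\langle JJ\rangle\sim dw\,dw'/(w-w')^2$. On a string of winding $N$,

$$J=\sum_{s>0}\sqrt{s/N}\,\big(a_se^{-sw}+a_s^\dagger e^{sw}\big)\,dw,\qquad s\in\mathbb Z/N.\tag{2.2}$$

From now on $A$ and $B$ may each be initial or final. A mode $A$ has frequency $s_A$ and lives on a string of winding $N_A$. We put $\epsilon_A=+1$ for final modes, $\epsilon_A=-1$ for initial modes, and $\phi_A=e^{\epsilon_As_Aw}$. For left movers,

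$$\mathcal S_{AB}=\frac{1}{(2\pi i)^2\sqrt{N_AN_Bs_As_B}}\oint_A\oint_B\phi_A(x)\,\phi_B(x')\,W(x,x'),\tag{2.3}$$

where $W$ is the normalized two-point function of $J$ in the presence of $\hat\sigma$. The contours run around the strings towards increasing $\sigma$. For a right mover one uses $\bar J=i\bar\partial X$ and the complex conjugate of the contour operation.

We write $(k\ell)\in A$ if $u_{k\ell}$ lies on the string of $A$, and define

$$\theta_\ell=\frac{\pi\ell}{n_k},\qquad p_A^{k\ell}=e^{i\epsilon_As_Au_{k\ell}},\qquad\mu_A^{k,a}=\frac1{\sqrt{N_A}}\sum_{\ell:\,(k\ell)\in A}e^{-ia\theta_\ell}\,p_A^{k\ell}.\tag{2.4}$$

### 2.3 Continuing to real time

At Euclidean times $\tau_1<\dots<\tau_K$, $W$ is the free two-point function on the covering surface [9, 15]:

$$\langle JJ\rangle=\mathcal B-\pi\,v^TY^{-1}v,\qquad\langle J\bar J\rangle=\pi\,v^TY^{-1}\bar v.\tag{2.5}$$

Here $v$ is the vector of normalized holomorphic differentials, $\Pi$ is the period matrix, and $Y=\operatorname{Im}\Pi$. The symmetric bidifferential $\mathcal B$ has the double pole and vanishing $a$-periods. The surface need not be connected.

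We continue $\tau_k\to\tau_k+it_k$ and then send the real parts to zero, keeping their order. The quantities $\mathcal B,v,\Pi$ are holomorphic in the branch points, which never collide along this path. They therefore continue to the data of a surface $\Sigma$ branched at $iu_k$. Their complex conjugates continue to the conjugate data of a surface $\tilde\Sigma$ branched at $i\tilde u_k$. Thus

$$\langle JJ\rangle=\mathcal B-\pi v^T\mathcal Y^{-1}v,\qquad\langle J\bar J\rangle=\pi v^T\mathcal Y^{-1}\bar{\tilde v},\qquad\langle\bar J\bar J\rangle=\bar{\tilde{\mathcal B}}-\pi\bar{\tilde v}^T\mathcal Y^{-1}\bar{\tilde v},\tag{2.6}$$

with $\mathcal Y=(\Pi-\bar{\tilde\Pi})/2i$. Since $\mathcal Y+\mathcal Y^\dagger=Y+\tilde Y$ is positive definite, $\mathcal Y$ is invertible along the whole path. We use $W$ for all the components in (2.6).

In the limit, the cylinders between successive twists have zero length. So $\Sigma$ consists of a half-cylinder $\tau\le0$ for each initial string and a half-cylinder $\tau\ge0$ for each final string, glued by $\Phi$. Each half-cylinder is closed by a point at infinity.

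Each label $(k\ell)$ now gives a horizontal ray $\operatorname{Im}w=u_{k\ell}$, running from branch point $k$ to infinity. Let $\rho=|\tau|$ be the distance along it.

Let $U_k$ be the region formed by the $2n_k$ half-strips of width $\delta$ centred on these rays. The $U_k$ are disjoint, by the definition of $\delta$. On $U_k$ we use the coordinate $\zeta_k$ for which $\zeta_k^{n_k}$ is $w$ measured from the branch point. By (2.1), we can take ray $\ell$ to lie at $\arg\zeta_k=\theta_\ell$.

On $U_k\times U_l$ we write

$$W=\delta_{kl}\,\frac{d\zeta_k\,d\zeta_k'}{(\zeta_k-\zeta_k')^2}+R.\tag{2.7}$$

The remainder $R$ is holomorphic. We make the conjugate subtraction for right movers. For the mixed component we set $R=W$.

## 3 A single branch point

In this section we work in the whole $\zeta$ plane and write $n$ for $n_k$. Let $T_\ell$ be the contour that comes in along ray $\ell-1$ and goes out along ray $\ell+1$. With $\epsilon=(-1)^\ell$, we have $e^{\epsilon s\zeta^n}=e^{-s\rho}$ on $T_\ell$. Define

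$$h_\ell(\zeta)=1_\ell(\zeta)\,e^{\epsilon s\zeta^n}+\frac1{2\pi i}\int_{T_\ell}\frac{e^{-s\rho'}d\zeta'}{\zeta'-\zeta},\tag{3.1}$$

where $1_\ell$ is the indicator function of the sector $|\arg\zeta-\theta_\ell|<\pi/n$.

Pushing the contour into this sector, past $\zeta$, absorbs the first term. Hence $h_\ell$ is entire. Expanding in $\zeta$ and using Hankel's integral for $1/\Gamma$ gives a Mittag-Leffler function,

$$h_\ell(\zeta)=\frac1n\sum_{a\ge0}\frac{(s^{1/n}e^{-i\theta_\ell}\zeta)^a}{\Gamma(1+a/n)}.\tag{3.2}$$

On ray $m$ let $h_\ell^\circ=h_\ell-\delta_{\ell m}e^{s\rho}$. By (3.1), this function and its derivative are bounded at large $\rho$. For $m=\ell\pm1$ one sees this by rotating the contour slightly.

For $s'>s$ we may integrate (3.2) term by term:

$$\int_{\text{ray }m}e^{-s'\rho}\,dh_\ell=\frac1n\sum_{a\ge1}\Big(\frac s{s'}\Big)^{a/n}e^{ia(\theta_m-\theta_\ell)}.\tag{3.3}$$

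Taking the difference of the rays $m=\ell'\pm1$ replaces $\theta_m$ by $\theta_{\ell'}$ and inserts a factor $2i\sin(\pi a/n)$. The shift $a\to a+n$ then multiplies each term by $-(-1)^{\ell-\ell'}s/s'$. The series is therefore a geometric series times the finite sum

$$g_{\ell\ell'}(r)=\frac{2i}n\sum_{a=1}^{n-1}\sin\frac{\pi a}n\;r^{\frac an-\frac12}\,e^{ia(\theta_{\ell'}-\theta_\ell)},\qquad r=\frac s{s'}.\tag{3.4}$$

For odd $\ell-\ell'$, summing roots of unity gives

$$g_{\ell\ell'}(1)=\delta_{\ell,\ell'+1}-\delta_{\ell,\ell'-1}.\tag{3.5}$$

Subtracting the transform of $e^{s\rho}$ where it occurs, we obtain

$$\int_{T_{\ell'}}e^{-s'\rho}\,dh^\circ_\ell=\begin{cases}\dfrac{\sqrt{ss'}\,g_{\ell\ell'}(r)}{s+s'}&\ell-\ell'\text{ even},\\[3mm]\dfrac{\sqrt{ss'}\,g_{\ell\ell'}(r)-s\,g_{\ell\ell'}(1)}{s'-s}&\ell-\ell'\text{ odd}.\end{cases}\tag{3.6}$$

Both sides are analytic for $s'>0$, so (3.6) holds for all positive $s,s'$. At $s'=s$ the second line is read as a limit.

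## 4 Calculating $\gamma$, $C$ and $f$

### 4.1 Deforming the contours

Each edge sweeps out a horizontal strip in $\Sigma$. Let $F_A$ be the continuation of $\phi_A$ on the strips that meet the cylinder of $A$, and let $F_A=0$ on the others.

Push the contour of $A$ along these strips, in the direction in which $\phi_A$ decays. The integrals along rays in the cylinder of $A$ cancel between neighbouring strips. The remaining rays form the contours $T_{k\ell}$. For a form $\omega$ that is holomorphic in the region swept out, including its points at infinity,

$$\epsilon_A\oint_A\phi_A\,\omega=\sum_{(k\ell)\in A}p_A^{k\ell}\int_{T_{k\ell}}e^{-s_A\rho}\,\omega.\tag{4.1}$$

Now set

$$\eta_A(x')=\frac{\epsilon_A}{2\pi i}\oint_A\phi_A(x)\,W(x,x'),\tag{4.2}$$

with the contour further out than $x'$. The only singularity of $\eta_A$ is at the end of the cylinder of $A$, where $\eta_A-d\phi_A$ is regular.

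Deforming the contour in (4.2) gives the integrals in (4.1), plus the residue $dF_A(x')$ from the double pole. For $x'\in U_k$, this residue and the first term of (2.7) combine into (3.1):

$$\eta_A=\sum_{\ell:\,(k\ell)\in A}p_A^{k\ell}\,dh_\ell+\frac1{2\pi i}\sum_{(lm)\in A}p_A^{lm}\int_{T_{lm}}e^{-s_A\rho}R(\,\cdot\,,x').\tag{4.3}$$

It remains to evaluate

$$\mathcal S_{AB}=\frac{\epsilon_A\epsilon_B}{2\pi i\sqrt{N_AN_Bs_As_B}}\;\epsilon_B\oint_B\phi_B\,\eta_A.\tag{4.4}$$

The first term of (4.3) will produce the function

$$H_{AB}(r)=\sum_{k=1}^K\sum_{a=1}^{n_k-1}\frac{\sin(\pi a/n_k)}{\pi n_k}\;r^{\frac a{n_k}-\frac12}\;\mu_A^{k,a}\,\mu_B^{k,n_k-a}.\tag{4.5}$$

Indeed, $e^{ia\theta_{\ell'}}=\epsilon_Be^{-i(n_k-a)\theta_{\ell'}}$ for $(k\ell')\in B$, and so

$$\frac1{2\pi i\sqrt{N_AN_B}}\sum_k\sum_{\ell,\ell'}p_A^{k\ell}p_B^{k\ell'}g_{\ell\ell'}(r)=\epsilon_BH_{AB}(r).\tag{4.6}$$

The second term of (4.3) will produce, in every case,

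$$\mathcal E_{AB}=(E_A\otimes E_B)R,\qquad E_A(\omega)=\frac{\epsilon_A}{2\pi i\sqrt{N_As_A}}\sum_{(k\ell)\in A}p_A^{k\ell}\int_{T_{k\ell}}e^{-s_A\rho}\,\omega.\tag{4.7}$$

These integrals converge absolutely, as we check in Section 5.

### 4.2 The case $\epsilon_A=\epsilon_B$

Here the contour of $B$ moves away from the pole of $\eta_A$, so (4.1) applies to (4.4). Using (4.3), the first line of (3.6), and (4.6), we find $\mathcal S_{AB}=\mathcal S^{(0)}_{AB}+\mathcal E_{AB}$ with

$$\mathcal S^{(0)}_{AB}=\epsilon_A\,\frac{H_{AB}(s_A/s_B)}{s_A+s_B}.\tag{4.8}$$

### 4.3 The case $\epsilon_A=-\epsilon_B$

Take $A$ final and $B$ initial. Move the contour of $B$ to the edges, and split $\eta_A=dF_A+(\eta_A-dF_A)$ there.

The first piece contributes $\sqrt r\,V_{AB}$ to (4.4), where $r=s_A/s_B$ and

$$V_{AB}=\frac1{2\pi\sqrt{N_AN_B}}\int du\;e^{is_A\Phi(u)-is_Bu}.\tag{4.9}$$

The integral is over those points of the string of $B$ that $\Phi$ sends to the string of $A$.

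The second piece is holomorphic on the final cylinders, including their ends. We can push its contour onto the $T_{k\ell'}$, where subtracting $dF_A$ turns $h_\ell$ into $h_\ell^\circ$. The second line of (3.6) gives $f_{AB}=f^{(0)}_{AB}+\mathcal E_{AB}$ with

$$f^{(0)}_{AB}=\sqrt r\,V_{AB}-\frac{H_{AB}(r)-\sqrt r\,H_{AB}(1)}{s_A-s_B}.\tag{4.10}$$

To simplify this, integrate (4.9) edge by edge. By (2.1), the upper end of an edge has $\ell=\ell'+1$ and the lower end has $\ell=\ell'-1$. Comparing with (3.5) and (4.6) gives

$$(s_A-s_B)\,V_{AB}=-H_{AB}(1),$$

which also holds when $s_A=s_B$. Therefore

$$f^{(0)}_{AB}=V_{AB}-\frac{H_{AB}(r)-H_{AB}(1)}{s_A-s_B}.\tag{4.11}$$

For $s_A=s_B$ the quotient means $H'_{AB}(1)/s_B$. For $s_A\ne s_B$, (4.11) equals $-H_{AB}(r)/(s_A-s_B)$.

For two right movers we take the complex conjugates of these formulas on $\tilde\Sigma$. For one left and one right mover, $W$ has no pole. Then (4.1) applies to both contours, and $\mathcal S_{AB}=\mathcal E_{AB}$.

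## 5 Bounding the remainder

For $\omega=g\,dw$ or $g\,d\bar w$ we use the conformally invariant norm $\|\omega\|^2=\frac1\pi\int|g|^2d^2w$, where $d^2w$ is the area element. The coordinate $\xi_k$ defined by

$$\xi_k^{n_k}=\tanh\big(\pi\zeta_k^{n_k}/2\delta\big),\qquad\xi_k/\zeta_k>0\ \text{ at }\zeta_k=0,$$

maps $U_k$ onto the unit disc. The forms $d(\xi_k^m)/\sqrt m$, $m\ge1$, together with their right-moving counterparts, are an orthonormal family $e_a$. Let $\mathcal H$ be the Hilbert space they span. In Appendix A we prove that

$$R=\sum_{a,b}R_{ab}\,e_a\otimes e_b\qquad\text{with}\qquad\|(R_{ab})\|\le2.\tag{5.1}$$

It follows that $R$ and its partial sums are bounded pointwise by $2\kappa\otimes\kappa$, where $\kappa=|d\xi_k|/(1-|\xi_k|^2)$. Along a ray, $\kappa/d\rho$ is $O(\rho^{1/n_k-1})$ at small $\rho$ and bounded at large $\rho$. So (4.7) converges absolutely and may be evaluated term by term. For finite sums we obtain

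$$\Big|\sum_{A,B}c_Ac'_B\,\mathcal E_{AB}\Big|\le2\,\Big\|\sum_Ac_AE_A\Big\|\,\Big\|\sum_Bc'_BE_B\Big\|,\tag{5.2}$$

where the norms are those of linear functionals on $\mathcal H$. The global geometry has now dropped out of the estimate.

### 5.1 Individual matrix elements

Let $\|\omega\|_k$ be the norm of $\omega\in\mathcal H$ on $U_k$. Let $\Delta_{k\ell}(\rho)$ be the integral of $\omega$ within $U_k$, from the point at distance $\rho$ on ray $\ell-1$ to the corresponding point on ray $\ell+1$. Integration by parts gives

$$\int_{T_{k\ell}}e^{-s\rho}\,\omega=s\int_0^\infty e^{-s\rho}\Delta_{k\ell}(\rho)\,d\rho.\tag{5.3}$$

Put $y=\pi\rho/2\delta$ and $n=n_k$. On ray $\ell$ we have $\xi_k=e^{i\theta_\ell}(\tanh y)^{1/n}$. Expanding $\omega$ in the orthonormal basis and using Cauchy–Schwarz gives

$$|\Delta_{k\ell}|^2\le4\|\omega\|_k^2\,\Theta(y),\qquad\Theta(y)=\sum_{m\ge1}\frac{(\tanh y)^{2m/n}}m\sin^2\frac{\pi m}n.$$

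After differentiating, the series is geometric in steps of $n$:

$$\Theta'(y)=\frac2n\sum_{a=1}^{n-1}(\tanh y)^{\frac{2a}n-1}\sin^2\frac{\pi a}n\le(\coth y)^{1-\frac2n}\le1+y^{\frac2n-1}.$$

For $n=2$ we have $\Theta=y$ exactly. Hence

$$|\Delta_{k\ell}|\le2\|\omega\|_k\times\begin{cases}y^{1/2}&n=2,\\ y^{1/2}+\sqrt{n/2}\;y^{1/n}&\text{any }n.\end{cases}\tag{5.4}$$

Suppose first that all twists have order two. Write $\mu_A^k=\mu_A^{k,1}$ and $|\mu_A|^2=\sum_k|\mu_A^k|^2$. By (5.4), the integral (5.3) is at most $\pi\|\omega\|_k/\sqrt{2s\delta}$ in modulus. Since $T_{k,\ell+2}=-T_{k\ell}$, the phases in (4.7) combine into $\mu_A^k$. Thus

$$\|E_A\|^2\le\frac{|\mu_A|^2}{8s_A^2\delta}.\tag{5.5}$$

In general let $n_*=\max_kn_k$ and assume $s_A\delta\ge\pi$. Then (5.3) is at most $\sqrt{8n_*}\,(\pi/s_A\delta)^{1/n_*}\|\omega\|_k$. Each twist contributes at most $n_*$ terms to (4.7), so

$$\|E_A\|^2\le\frac{2n_*^3K}{\pi^2N_As_A}\Big(\frac\pi{s_A\delta}\Big)^{2/n_*}.\tag{5.6}$$

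### 5.2 The operator norm

Summing these bounds over modes would give an estimate that grows with $K$. We avoid this by treating a superposition of modes as a single function.

Let $c_A$ be supported on finitely many modes with $s_A\ge\Lambda$, where $\Lambda\delta\ge\pi$. For each string and chirality define

$$\phi(w)=\sum_A\frac{c_A\,\phi_A(w)}{\sqrt{N_As_A}},$$

with the sum restricted to that string. We write the formulas for left movers. By (4.7) and (5.3),

$$\sum_Ac_AE_A(\omega)=\frac1{2\pi i}\sum_{k,\ell}\int_0^\infty\phi'(iu_{k\ell}-\epsilon\rho)\,\Delta_{k\ell}(\rho)\,d\rho,\tag{5.7}$$

where $\phi$ and $\epsilon$ are those of the string containing $u_{k\ell}$.

Consider $\psi=e^{-\epsilon\Lambda w/2}\phi'$ on the half-cylinder $\epsilon\tau<0$, where it decays. Orthogonality of the modes gives

$$\int|\psi|^2d^2w=2\pi\sum_A|c_A|^2\frac{s_A}{2s_A-\Lambda}\le2\pi\sum_A|c_A|^2.$$

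Let $b_{k\ell}^2$ be the part of this integral coming from $|\operatorname{Im}w-u_{k\ell}|<1/\Lambda$. These regions are disjoint because $2/\Lambda<\delta$. Summing over all strings, $\sum b_{k\ell}^2\le2\pi\|c\|^2$.

The mean value inequality for $\psi$, on a disc of radius $\min(\rho,1/\Lambda)$, gives

$$|\phi'(iu_{k\ell}-\epsilon\rho)|\le\frac{b_{k\ell}}{\sqrt\pi}\Big(\frac1\rho+\Lambda\Big)e^{-\Lambda\rho/2}.\tag{5.8}$$

We insert (5.4) and (5.8) in (5.7), and use

$$\int_0^\infty y^\nu\Big(\frac1\rho+\Lambda\Big)e^{-\Lambda\rho/2}d\rho=(1+2\nu)\,\Gamma(\nu)\Big(\frac\pi{\Lambda\delta}\Big)^\nu.$$

Each term of (5.7), including the prefactor, is then at most $\pi^{-3/2}D\,b_{k\ell}\|\omega\|_k$, where

$$D=2\sqrt\pi\Big(\frac\pi{\Lambda\delta}\Big)^{1/2}\ \ (n_*=2),\qquad D=\sqrt{8n_*^3}\,\Big(\frac\pi{\Lambda\delta}\Big)^{1/n_*}\ \ (\text{any }n_*).$$

For the second value we used $(1+2/n)\Gamma(1/n)\le2n$ and $2\sqrt\pi\le2n\sqrt{n/2}$.

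Each twist has at most $2n_*$ rays of each chirality. Cauchy–Schwarz therefore gives

$$\Big\|\sum_Ac_AE_A\Big\|\le\frac{2\sqrt{n_*}}\pi\,D\,\|c\|.\tag{5.9}$$

### 5.3 Summary of results

Consider any product (1.2) in which no two twists are null separated. Then $\mathcal S=\mathcal S^{(0)}+\mathcal E$ exactly, with $\mathcal E$ given by (4.7). For left movers,

$$\gamma^{(0)}_{AB}=\frac{H_{AB}(r)}{s_A+s_B},\qquad C^{(0)}_{AB}=-\frac{H_{AB}(r)}{s_A+s_B},\qquad f^{(0)}_{AB}=V_{AB}-\frac{H_{AB}(r)-H_{AB}(1)}{s_A-s_B}.\tag{5.10}$$

Here $r=s_A/s_B$, and $H$ and $V$ are given by (4.5) and (4.9). The right-moving blocks are the complex conjugates, evaluated with $u=\sigma-t$. The mixed blocks of $\mathcal S^{(0)}$ vanish.

Let $P_\Lambda$ project onto all modes of frequency at least $\Lambda$, and let $\Lambda\delta\ge\pi$. Combining (5.2) with (5.5), (5.6) and (5.9) gives the following bounds. They apply to all blocks, including the mixed ones.

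**Twists of order two.** For all modes $A,B$,

$$|\mathcal E_{AB}|\le\frac{|\mu_A|\,|\mu_B|}{4s_As_B\,\delta}\le\frac{K}{\sqrt{N_AN_B}\;s_As_B\,\delta},\qquad\|P_\Lambda\mathcal EP_\Lambda\|\le\frac{64}{\Lambda\delta}.\tag{5.11}$$

**Twists of order at most $n_*$.** For $s_A,s_B\ge\pi/\delta$,

$$|\mathcal E_{AB}|\le\frac{n_*^3K}{2\sqrt{N_AN_Bs_As_B}}\Big(\frac{\pi^2}{s_As_B\delta^2}\Big)^{1/n_*},\qquad\|P_\Lambda\mathcal EP_\Lambda\|\le7n_*^4\Big(\frac\pi{\Lambda\delta}\Big)^{2/n_*}.\tag{5.12}$$

The matrix $\mathcal S$ itself is unitary (Appendix A.3), so these operator norms are to be compared with $\|\mathcal S\|=1$.

## 6 The continuum limit

### 6.1 Twists of order two

When every $n_k=2$, the function $H_{AB}$ does not depend on $r$, and (5.10) becomes

$$\gamma^{(0)}_{AB}=\frac{\sum_k\mu_A^k\mu_B^k}{2\pi(s_A+s_B)},\qquad f^{(0)}_{AB}=V_{AB}=-\frac{\sum_k\mu_A^k\mu_B^k}{2\pi(s_A-s_B)},\tag{6.1}$$

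where the last equality is for $s_A\neq s_B$. The numerators are finite sums of phases with frequency-independent coefficients.

By (5.11), multiplying the error by $s_A+s_B$ or by $s_A-s_B$ leaves at most

$$\frac{K}{\sqrt{N_AN_B}\,\delta}\Big(\frac1{s_A}+\frac1{s_B}\Big).$$

This tends to zero when both frequencies grow, whatever their ratio. We have thus proved (1.1) and determined $h_\gamma$ and $h_f$. We have also shown that left-right mixing is $O(1/s_As_B)$ at every genus.

For one twist joining windings $M$ and $N$, the outgoing rays lie at $u_1$ and $u_1+2\pi M$. Then

$$\mu_s=\frac{e^{isu_1}(1-e^{2\pi iMs})}{\sqrt{M+N}},$$

and (6.1) is the result of [1], up to a reflection of $\sigma$. In this case $\delta=2\pi\min(M,N)$, so $s\delta\gg1$ is exactly the continuum limit defined there.

For an even number $K$ of twists on two singly wound copies, each twist sends one ray to each final copy. Hence

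$$\gamma^{(11)}_{mm'}=\frac1{2\pi(m+m')}\sum_{k=1}^Ke^{i(m+m')u_k}+\mathcal E,\qquad|\mathcal E|\le\frac K{4mm'\delta}.\tag{6.2}$$

The four equally spaced twists studied in [8] have $u_k=(k-1)d$. The sum in (6.2) is then

$$e^{3i(m+m')d/2}\;\frac{\sin\big(2(m+m')d\big)}{\sin\big((m+m')d/2\big)}.$$

It depends only on $m+m'$, which explains the limiting profile seen there at fixed $m+m'$.

The size of $h_\gamma$ does depend on $K$. In a sum over the frequencies of one string, the phases of distinct rays average to zero against each other. Each twist has two outgoing rays. So for left movers and any fixed configuration,

$$\lim_{\Lambda\to\infty}\sum_{\Lambda\le s_A,s_B\le2\Lambda}|\gamma_{AB}|^2=\frac K{\pi^2}\int_1^2\!\!\int_1^2\frac{dx\,dx'}{(x+x')^2}=\frac K{\pi^2}\log\frac98.\tag{6.3}$$

The remainder does not contribute, since by (5.11) its Hilbert–Schmidt norm on this range is $O(1/\Lambda)$. Every twist adds the same weight per octave, whether it joins strings or splits them.

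### 6.2 Corrections

Watson's lemma, applied to (4.7), gives an asymptotic expansion of $E_A$ in the Taylor coefficients of $\omega$ at the branch points. Its terms are

$$E_A\big(d\zeta_k^m\big)=\frac{\epsilon_A}\pi\,\Gamma\Big(1+\frac m{n_k}\Big)\sin\frac{\pi m}{n_k}\;s_A^{-\frac12-\frac m{n_k}}\,\mu_A^{k,-m}.\tag{6.4}$$

Inserting the Taylor series of $R$ gives the expansion of $\mathcal E$ to all orders. For left movers and twists of order two,

$$\mathcal E_{AB}=\frac1{4\pi s_As_B}\Big[\sum_{k,l}\mu_A^k\,\mathsf R_{kl}\,\mu_B^l+O(s_A^{-1}+s_B^{-1})\Big],\tag{6.5}$$

where $\mathsf R_{kl}$ is the value of $R/d\zeta_kd\zeta_l'$ at the branch points.

As a check, consider one twist. The cover is a sphere, with

$$\zeta^2=M\log(1-Nz)+N\log(1+Mz).$$

Then $\mathsf R_{11}$ is one sixth of the Schwarzian derivative of $z(\zeta)$ at zero:

$$\mathsf R_{11}=\frac16\Big(\frac1M+\frac1N-\frac1{M+N}\Big).$$

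By (6.1) and (6.5), the relative correction to $f$ is $\frac12\mathsf R_{11}(s_A^{-1}-s_B^{-1})$. The exact answer in [3] contains the factor $\Gamma(Ms)\Gamma(Ns)/\Gamma((M+N)s)$ at $s=s_A$, divided by the same factor at $s=s_B$. Stirling's series for this ratio gives the same correction.

For $M=N=1$ and half-integer frequencies, (6.5) gives $\mathcal E_{AB}\sim1/(8\pi s_As_B)$ in the pair creation block. The first bound in (5.11) is $1/(4\pi s_As_B)$. That bound is therefore sharp to within a factor of two.

### 6.3 Higher twists

Let one twist of order $n$ join $n$ singly wound strings. Its outgoing rays lie at $u_1+2\pi j$. For $s\equiv a/n$ and $s'\equiv-a/n$ modulo $1$, with $1\le a\le n-1$, (5.10) gives

$$\gamma^{(0)}_{ss'}=\frac{\sin(\pi a/n)}{\pi(s+s')}\Big(\frac s{s'}\Big)^{\frac an-\frac12}e^{i(s+s')u_1}.\tag{6.6}$$

Take $a=n-1$ and $s\ge s'$. By (5.12), the relative error is $O(s'^{-2/n})$. For $n\ge3$, the quantity $(s+s')|\gamma_{ss'}|$ then grows without bound with $s/s'$.

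So the form (1.1) does not extend to higher twists, although it was expected in [6] for general configurations. Equation (5.10) replaces it.

### 6.4 The inverse of $\alpha$

We now return to the matrices of [1]. For $A$ final and $B$ initial, the chiral Bogoliubov matrices are

$$\alpha_{BA}=\sqrt{s_A/s_B}\;\overline{V_{AB}},\qquad\beta_{BA}=-\sqrt{s_A/s_B}\;\overline{V_{AB}}\,\Big|_{s_A\to-s_A\text{ in }V}.\tag{6.7}$$

For one twist on two copies, these are the matrices of [16], which are discussed in Appendix B of [1].

The correlator $\langle0|J\hat\sigma a^\dagger_{B'}|0\rangle$ continues analytically across the edges. Multiply it by $e^{is_Bu}$ and integrate over the string of $B$. Using the initial mode expansion (2.2) on one side and the final expansion on the other gives $\alpha f=1$. The same step applied to $\langle0|a_{A'}J\hat\sigma|0\rangle$ gives $\alpha\gamma=\beta$.

Termwise integration is allowed. The boundary values have singularities no worse than $|u-u_{k\ell}|^{1/n_k-1}$, so they lie in $L^p$ for some $p>1$, and their Fourier series converge in $L^p$.

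Thus $f$ is the inverse sought in [1], in the sense that $\alpha f=1$. For any number of twist-two operators, its continuum limit is the plane wave overlap $V$.

## 7 Discussion

In the continuum limit, each twist contributes a local term to pair creation, propagation and contraction. The other twists affect this term only by rerouting its light rays. The moduli of the covering surface and the left-right mixing first appear in the remainder. The operator norm of that remainder is controlled by the single number $\Lambda\delta$.

Some dependence on $\delta$ is unavoidable. If two twists on two copies are brought together, they cancel and $\gamma$ vanishes, while the leading term of (6.2) does not. The continuum limit therefore does not commute with the approach to a light cone. For the same reason, the independence of $K$ in our operator bounds is a statement at fixed $\delta$.

We have not treated the fermions, the supercharges, or the normalization $Z$. On $T^4$ there is also a sum over classical winding solutions at higher genus. In each such sector the fluctuations have the two-point function (2.5), so $\mathcal S$ is the quadratic part of the answer there.

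A computation of thermalization would need these ingredients, together with an integral over the twist positions. Our formulas give the bosonic kernels for that integral at every order, outside neighbourhoods of the light cones whose width is of order the wavelength.

## A The Grunsky inequality at real time

### A.1 The two-point function as an isometry

Let $\nu$ consist of a smooth $(0,1)$-form on $\Sigma$ and a smooth $(1,0)$-form on $\tilde\Sigma$. In components, define

$$(\mathcal W\nu)(x)=\frac1\pi\,\mathrm{p.v.}\!\int W(x,x')\,\nu(x')\,d^2x',$$

summing over both surfaces. The principal value does not depend on the holomorphic coordinate used to define it. We show that $\|\mathcal W\nu\|=\|\nu\|$.

On $\Sigma$, the forms $\varphi=\sqrt\pi\,Y^{-1/2}v$ are orthonormal. The Hodge decomposition is

$$\nu=\bar\partial h+\sum_j\nu_j\bar\varphi_j,$$

and its terms are orthogonal.

Let $\mathcal L=\mathcal B-\pi v^TY^{-1}v$ be the Euclidean kernel of $\Sigma$. It is holomorphic apart from its double pole, so Stokes' theorem shows that it sends $\bar\partial h$ to $-\partial h$. It also equals $-\partial\partial'G$ for the single-valued Green function $G$, so Stokes' theorem shows that it annihilates each $\bar\varphi_j$. Moreover $\|\partial h\|=\|\bar\partial h\|$, and $\partial h$ is orthogonal to the $\varphi_j$. The conjugate statements hold on $\tilde\Sigma$.

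By (2.6), the difference between $W$ and the two Euclidean kernels has finite rank. In the basis $(\varphi,\bar{\tilde\varphi})$ its matrix is

$$\mathcal M=1-Q^T\mathcal Y^{-1}Q,\qquad Q=\big(Y^{1/2},\,-\tilde Y^{1/2}\big).$$

The matrix $Q$ is real, and $QQ^T=Y+\tilde Y=\mathcal Y+\mathcal Y^\dagger$. Therefore

$$\mathcal M^\dagger\mathcal M=1-Q^T\Big[\mathcal Y^{-1}+\mathcal Y^{\dagger-1}-\mathcal Y^{\dagger-1}(\mathcal Y+\mathcal Y^\dagger)\mathcal Y^{-1}\Big]Q=1.$$

So $\mathcal W$ preserves the norm on the exact part and on the harmonic part, and the two images are orthogonal. Hence $\mathcal W$ is an isometry.

### A.2 Proof of (5.1)

The kernel $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ defines an isometry on the whole $\zeta$ plane. This is the Beurling transform, and the claim follows from the same argument with no harmonic part. Thus, for smooth $\nu,\nu'$ compactly supported in the union of the $U_k$ and their right-moving counterparts, (2.7) gives

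$$\Big|\frac1{\pi^2}\iint\nu(x)\,R(x,x')\,\nu'(x')\,d^2x\,d^2x'\Big|\le2\|\nu\|\,\|\nu'\|.$$

Choose finite sums $\nu=\lambda\sum c_a\bar e_a$ and $\nu'=\lambda\sum c'_b\bar e_b$. Here $0\le\lambda\le1$ is a smooth cutoff depending only on $|\xi_k|$.

By orthogonality in the angle, the left side equals $|\sum R_{ab}\lambda_a\lambda_bc_ac'_b|$, where $\lambda_a\to1$ as the cutoff is removed. The right side is at most $2\|c\|\|c'\|$. This proves (5.1).

### A.3 Unitarity of $\mathcal S$

Each half-cylinder, with its point at infinity, is a unit disc in the coordinate $\xi=e^{-\epsilon w/N}$. The forms $e_A=d(\xi^m)/\sqrt m$, with $m=N_As_A$, and their right-moving counterparts are orthonormal. By (2.3), on a pair of these discs

$$W=\frac{d\xi\,d\xi'}{(\xi-\xi')^2}+\sum_{A,B}\epsilon_A\epsilon_B\,\mathcal S_{AB}\,e_A\otimes e_B.$$

The first term is present only when both points lie in the same disc.

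Inside the disc, that term annihilates $\bar e_B$. To see this, note that $\bar e_B$, extended by zero, is $\bar\partial$ of the continuous function equal to $\bar\xi^m/\sqrt m$ inside and $\xi^{-m}/\sqrt m$ outside. The $\partial$ derivative of this function vanishes inside.

The discs cover $\Sigma$ and $\tilde\Sigma$ up to sets of zero area. Extending $\mathcal W$ to square-integrable forms by continuity, we get

$$\mathcal W\bar e_B=\sum_A\epsilon_A\epsilon_B\,\mathcal S_{AB}\,e_A.$$

Since $\mathcal W$ is an isometry, $\mathcal S^\dagger\mathcal S=1$. Since $\mathcal S$ is symmetric, it is unitary.
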